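\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}

\title{Squared Linear Models and Rolle's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The likelihood function of a squared linear model has only real critical
points, one in each region of the underlying hyperplane arrangement.
We give a short proof of this theorem of Friedman, Sturmfels and Wiesmann.
We restrict the likelihood function to a real line and apply Rolle's theorem.
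This one step yields both reality and uniqueness, for all positive data.
\end{abstract}

\section{Introduction}

Fix nonzero real linear forms $\ell_1,\ldots,\ell_n$ in $x = (x_1,\ldots,x_d)$,
where $d \geq 2$, and put $q = \ell_1^2 + \cdots + \ell_n^2$.
The \emph{squared linear model} of Friedman, Sturmfels and Wiesmann \cite{FSW}
assigns the probability $p_i(x) = \ell_i(x)^2/q(x)$ to the state $i$.
As in \cite{FSW}, we divide out the common kernel of the $\ell_i$, so that
$q$ is positive definite. For data $s \in \R^n_{>0}$, with sum $|s|$,
the likelihood function and its logarithm are
\[
 L \,=\, \prod_{i=1}^n p_i^{s_i}
 \qquad \text{and} \qquad
 \Lambda \,=\, \sum_{i=1}^n s_i \log \ell_i^2 \,-\, |s| \log q .
\]
Let $\cA$ be the union of the hyperplanes $V(\ell_i)$ in
$\PP^{d-1} = \PP^{d-1}_\CC$. The function $L$ is continuous on
$\PP^{d-1}_\R$. It vanishes on $\cA$ and it is positive elsewhere.
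The \emph{regions} are the connected components of
$\PP^{d-1}_\R \backslash \cA$. They are convex polyhedra in the chart
$\{\ell_1 = 1\}$. A \emph{critical point} of $\Lambda$ is a complex zero of the
rational one-form $d\Lambda$ outside $\cA \cup V(q)$.

The main theorem of \cite{FSW} says that, for generic $s$, the critical points
are real and each region contains exactly one of them. Our aim is to show
that the reason is already visible for $d=2$.

\begin{example}[$d=2, n=3$] \label{ex:cubic}
Take the forms $x_1,\,x_2,\,x_1+x_2$, and set $x = (1,t)$. The three regions
are the intervals $(-\infty,-1)$, $(-1,0)$ and $(0,\infty)$. The function $L$
tends to zero at both ends of each interval, so each interval contains a
critical point. On the other hand,
\[
 \frac{d\Lambda}{dt} \,\,=\,\,
 \frac{-s_1\, t(t+1)(2t+1) \,+\, s_2\,(t+1)(t+2) \,-\, s_3\, t(t-1)}
      {t(t+1)(t^2+t+1)} .
\]
The numerator is a cubic, so there are no other complex critical points.
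\end{example}

In Section \ref{sec2} we prove the theorem, for all positive data
(Theorem \ref{thm:main}). The count in Example \ref{ex:cubic} works on every
real line in $\PP^{d-1}$, and that is enough. Indeed, a non-real critical
point would lie on the real line that joins it to its conjugate, and two
critical points in one region would lie on a real line as well.

The proof in \cite{FSW} shows by induction that $V(q)$ is in general position
relative to $\cA$, and it then invokes a theorem of Reinke and Wang \cite{RW}.
The latter rests on Huh's formula for the number of critical points \cite{Huh},
on Euler characteristics of complete intersections, and on Zaslavsky's count
of regions \cite{Zas}. We use none of these. In Section \ref{sec3} we recover
the theorem of Reinke and Wang from our argument.

The shortest earlier route known to us comes from work on polarization
inequalities, by Mart\'inez and Ortega-Moreno \cite[Lemmas 2.1 and 2.2]{MO};
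see also \cite{LLR} and, for unequal weights, \cite[Lemmas 3 and 4]{GOP}.
Those lemmas are not stated for statistical models, but their proofs adapt to
all positive data. One makes $q$ the standard quadric, rescales $x$, and
writes the critical equations as a fixed point equation in $\CC^d$.
Reality follows from a sign argument for the imaginary part of that equation.
Existence and uniqueness follow from a second argument, which introduces an
auxiliary potential, checks its growth, and computes its Hessian.
In our proof, one count of roots gives reality and uniqueness together.
It needs no normalization, no auxiliary function and no Hessian, and the
only derivative we compute is in one variable.

The ingredients are classical. Matching one critical point per region against
an upper bound is the method of Varchenko \cite{Var}, which \cite{RW} and
\cite{FSW} follow. Our lemma is a variant of the proof that the
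derivative of a real-rooted polynomial is real-rooted. Its lower bound appears
for eigenvectors of binary forms in \cite[Theorem~1]{Mac}. Restriction to real
lines is a standard device for hyperbolic and stable polynomials.
What we add is the observation that the upper bound is needed only on lines,
where it is the degree of a polynomial.

\section{One Line at a Time}
\label{sec2}

We begin with the full statement, which also concerns the \emph{implicit model}
$X \subset \PP^{n-1}$. This is the image of
$\varphi : x \mapsto (\ell_1(x)^2 : \cdots : \ell_n(x)^2)$. The image is closed,
since $\varphi$ is a morphism defined on all of $\PP^{d-1}$. We write $X_{>0}$
for the set of points of $X$ with positive coordinates. Note that
\[
 \Lambda \,=\, \lambda \circ \varphi, \qquad \text{where} \quad
 \lambda(p) \,=\, \sum_{i=1}^n s_i \log p_i \,-\, |s| \log (p_1 + \cdots + p_n).
\]
Following \cite{HS}, a \emph{critical point on $X$} is a smooth point $p$ of $X$,
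with $p_1 \cdots p_n (p_1 + \cdots + p_n) \neq 0$, at which $d\lambda$ vanishes
on the tangent space of $X$. The next result is \cite[Theorem 2.1]{FSW},
without the hypothesis that the data are generic.

\begin{theorem} \label{thm:main}
Let $s$ be any vector in $\R^n_{>0}$.
\begin{enumerate}
\item[\rm (a)] Every complex critical point of $\Lambda$ is real. Each region
contains exactly one critical point, and this is the unique maximizer of
$\Lambda$ on that region.
\item[\rm (b)] Every critical point on $X$ lies in $X_{>0}$ and is a strict
local maximum of $\lambda$ on $X_{>0}$.
\end{enumerate}
\end{theorem}

We first treat lines. Let $E \subset \PP^{d-1}$ be a line that is defined over
$\R$ and not contained in $\cA$. It meets $\cA$ in $m \geq 1$ distinct points.
These are real, and they cut the circle $E_\R$ into $m$ open \emph{arcs}.

\begin{lemma} \label{lem:line}
The restriction $\Lambda|_E$ has one critical point on each arc, and it has no
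other complex critical points.
\end{lemma}

\begin{proof}
The function $L$ is positive on each arc and zero at its ends. By Rolle's
theorem, each of the $m$ arcs contains a critical point of $\Lambda|_E$.

Parametrize $E$ as $u + tv$ with $u,v \in \R^d$, where $v$ is one of the $m$
points on $\cA$. Let $t = a_1,\ldots,a_{m-1}$ be the others. Each
$\ell_i(u+tv)$ is a constant or a constant multiple of some $t-a_j$, and
$g(t) = q(u+tv)$ is quadratic. Hence, for some constants $c_j$,
\begin{equation} \label{eq:derivative}
 \frac{d}{dt}\, \Lambda(u+tv)
 \,\,=\,\, \sum_{j=1}^{m-1} \frac{c_j}{t-a_j} \,-\, |s|\, \frac{g'(t)}{g(t)}
 \,\,=\,\, \frac{N(t)}{(t-a_1) \cdots (t-a_{m-1})\, g(t)} .
\end{equation}
The polynomial $N$ has degree at most $m$. It is nonzero because $L$ is not
constant on an arc. So the $m$ roots we have found are all of its roots,
and they are simple.
\end{proof}

The theorem now follows, because a critical point of $\Lambda$ is also
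critical on every line through it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Suppose that a critical point $x$ is not real. The line through $x$ and
$\bar x$ is defined over $\R$, and it has the non-real critical point $x$.
This contradicts Lemma \ref{lem:line}.

Suppose that two distinct critical points lie in one region. The region is
convex, so they lie on the same arc of the line through them. This also
contradicts Lemma \ref{lem:line}.

Finally, $L$ attains a maximum on the compact closure of each region.
As $L$ vanishes on the boundary, every maximizer lies inside the region,
and it is therefore a critical point.

\smallskip

(b) Let $p$ be a critical point on $X$. By the chain rule, every point of the
nonempty fiber $\varphi^{-1}(p)$ is a critical point of $\Lambda$. By (a), these
points are real, so $p \in X_{>0}$. Let $U$ be the union of their regions.
Again by (a), we have $\Lambda < \lambda(p)$ on $U \backslash \varphi^{-1}(p)$.
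It remains to see that $\varphi(U)$ contains a neighborhood of $p$ in $X_{>0}$.
If all $\ell_i(x)^2$ are positive then all $\ell_i(x)$ are real, and hence $x$
is real. Thus $X_{>0} \subset \varphi(\PP^{d-1}_\R)$. The set
$K = \varphi(\PP^{d-1}_\R \backslash U)$ is compact and misses $p$, so
$X_{>0} \backslash K$ is the desired neighborhood.
\end{proof}

The same lemma shows that the critical points have multiplicity one.

\begin{corollary}
For every $s \in \R^n_{>0}$, the Hessian of $\Lambda$ on $\PP^{d-1}_\R$ is
negative definite at each critical point. The ML degree of the parametrized
model is the number of regions.
\end{corollary}

\begin{proof}
Along any real line through a critical point, the second derivative of
$\Lambda$ is nonpositive by Theorem \ref{thm:main}(a). It is nonzero since the
roots of $N$ in \eqref{eq:derivative} are simple. The ML degree is the number
of complex critical points for generic data, and $\R^n_{>0}$ is Zariski dense
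in $\CC^n$.
\end{proof}

\begin{remark}
Part (b) is about smooth points of $X$. For generic data nothing is lost by
this convention, since then every critical point of $\Lambda$ maps to a
critical point on $X$. Indeed, on $W = \PP^{d-1} \backslash (\cA \cup V(q))$,
the map $\varphi$ is a linear embedding followed by coordinatewise squaring on
the torus. It is thus an immersion with finite fibers. So the forms
$d \log p_i$ span the cotangent space at each $x \in W$, and the data for which
$x$ is critical form a linear space of dimension $n-d+1$. The points of $W$
over the singular locus of $X$ form a set of dimension at most $d-2$. The data
that have such a critical point therefore lie in a set of dimension at most
$n-1$. At all other points of $W$, the map $\varphi$ identifies the tangent
spaces of $\PP^{d-1}$ and $X$.
\end{remark}

\section{Other Quadrics}
\label{sec3}

The proofs of Lemma \ref{lem:line} and Theorem \ref{thm:main}(a) use only one
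property of the quadratic form $q$, namely that it is positive definite.
They remain valid for any such form, whether or not the $\ell_i$ have a common
kernel. In an affine chart, this gives \cite[Theorem 1.2]{RW}, with an
explicit condition in place of the hypothesis that the quadric is generic.

\begin{corollary}
Let $f_1,\ldots,f_k$ be real polynomials of degree one on $\R^r$. Let $g$ be a
quadratic polynomial that is positive on $\R^r$ and whose leading form is
positive definite. If $s_1,\ldots,s_k > 0$ and $\sigma > s_1 + \cdots + s_k$,
then all complex critical points of
\[
 s_1 \log f_1^2 + \cdots + s_k \log f_k^2 \,-\, \sigma \log g
\]
are real, and each region of $\,\R^r \backslash V(f_1 \cdots f_k)$ contains
exactly one of them.
\end{corollary}

\begin{proof}
Homogenize $f_1,\ldots,f_k$ and $g$ with a new variable $x_0$, to get linear
forms $\ell_1,\ldots,\ell_k$ and a positive definite quadratic form $q$.
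Add the form $\ell_0 = x_0$, with weight
$s_0 = \sigma - s_1 - \cdots - s_k > 0$. The given function is $\Lambda$ in the
chart $\{x_0 = 1\}$, so the proof of Theorem \ref{thm:main}(a) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FSW}
H.~Friedman, B.~Sturmfels and M.~Wiesmann,
\emph{Squared linear models}, arXiv:2505.19351.

\bibitem{GOP}
D.~Galicer, O.~Ortega-Moreno and D.~Pinasco,
\emph{Strong polarization and entropy}, arXiv:2606.02567.

\bibitem{Huh}
J.~Huh, \emph{The maximum likelihood degree of a very affine variety},
Compositio Math.\ 149 (2013), 1245--1266.

\bibitem{HS}
J.~Huh and B.~Sturmfels, \emph{Likelihood geometry}, in Combinatorial Algebraic
Geometry, Lecture Notes in Math.\ 2108, Springer, 2014, 63--117.

\bibitem{LLR}
Y.~J.~Leung, W.~V.~Li and Rakesh,
\emph{The $d$-th linear polarization constant of $\R^d$},
J.\ Funct.\ Anal.\ 255 (2008), 2861--2871.

\bibitem{Mac}
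M.~Maccioni, \emph{The number of real eigenvectors of a real polynomial},
arXiv:1606.04737.

\bibitem{MO}
\'A.~D.~Mart\'inez and O.~Ortega-Moreno,
\emph{Polarization problems and Coxeter systems}, arXiv:2605.28744.

\bibitem{RW}
B.~Reinke and K.~Wang,
\emph{Hypersurface arrangements with generic hypersurfaces added},
arXiv:2412.20869.

\bibitem{Var}
A.~Varchenko, \emph{Critical points of the product of powers of linear functions
and families of bases of singular vectors},
Compositio Math.\ 97 (1995), 385--401.

\bibitem{Zas}
T.~Zaslavsky, \emph{Facing up to arrangements: face-count formulas for
partitions of space by hyperplanes},
Mem.\ Amer.\ Math.\ Soc.\ 1 (1975), no.~154.

\end{thebibliography}

\end{document}
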